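\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mf}{\mathfrak}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{Pinched compactifications and nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

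\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gaisin and Welliaveetil that nearby cycles commute with lower shriek for separated finite type morphisms of formal schemes of type (S). After one blow-up, a suitable compactification of the special fibre extends to a compactification of the formal scheme. This compactification is rarely of finite type, but it is of type (S) and its generic fibre is proper. The theorem then follows from Huber's result on open immersions.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A familiar way to modify a scheme is to \emph{pinch} it along a closed subscheme (cf.\ \cite{Fer03}). Given a ring $C$, a quotient $\overline{C}$ and a subring $E\subseteq\overline{C}$, one keeps only those elements of $C$ whose image lies in $E$. Nothing changes away from the closed subscheme, but finite generation is easily lost. In this paper we pinch a formal scheme along its special fibre. The loss of finite generation is then harmless. Huber's theory asks for finiteness only after a pseudouniformizer has been inverted, and pinching does not alter the resulting ring.

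A formal scheme $\fX$ of type (S) has an adic generic fibre $\fX_\eta$, a reduced special fibre $\fX_s$ and a morphism of \'etale topoi
\begin{equation}\label{eq:lambda}
\lambda_{\fX}\colon \fX_{\eta,\text{\'et}}\to\fX_{s,\text{\'et}}
\end{equation}
(cf.\ \cite[\S 1.9, \S 3.5]{Hub96}), whose derived pushforward is the nearby cycles functor. Extending their work over a field in \cite{GW17}, Gaisin and Welliaveetil proved in \cite[Theorem 7.1]{GW21} that
\begin{equation}\label{eq:main}
R\mf f_{s!}\circ R\lambda_{\fX*}\simeq R\lambda_{\fY*}\circ R\mf f_{\eta!}
\end{equation}
for every separated finite type morphism $\mf f\colon\fX\to\fY$ to a quasi-compact and quasi-separated base. The formula is immediate when $\mf f_s$ and $\mf f_\eta$ are proper, and for open immersions it is \cite[Corollary 3.5.11(ii)]{Hub96}. As explained in \cite[\S 7]{GW21}, the obstacle to combining these two known cases is that the compactification of $\mf f_\eta$ need not be of finite type, so that a formal model seems to be unavailable. They get around it by developing a theory of morphisms from adic spaces to schemes, with fibre products, compactifications and a proper base change theorem.

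We remove the obstacle by writing down a formal model (cf.\ Theorem \ref{thm:comp}). Compactify $\fX_s$ to a scheme $P$, and give $P$ the sheaf of those functions on $\fX$ whose reduction extends to $P$. If the ideal of definition is locally principal, which one blow-up achieves, the result is again of type (S), and both of its fibres are proper over those of $\fY$. Formula \eqref{eq:main} follows in full generality (cf.\ Theorem \ref{thm:main}). No result of \cite{GW21} is used.

The sheaf on $P$ just described is due to Kobak \cite[Definition 3.1.1]{Kob23}, who introduced it for admissible formal schemes over the ring of integers of a nonarchimedean field. He shows that it defines a formal scheme (cf.\ Remark 3.1.2 and the appendix of loc.\ cit.), recovers Huber's universal compactification as an inverse limit of these formal schemes, and discusses the relation with \cite{GW21}. Formal models which are not of finite type also underlie the weak compactifications of \cite[\S 4.2]{AGV22}. Our point is that, over a general base, a \emph{single} such formal scheme lies in the class to which Huber's result applies and suffices for \eqref{eq:main}. We have not seen the theorem proved in this way.

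The paper is arranged as follows. In \S\ref{sec:S} we recall formal schemes of type (S) and their blow-ups. The work is done in \S\ref{sec:comp}, where we construct the compactification and prove that its generic fibre is proper (cf.\ Proposition \ref{prop:proper}). The short \S\ref{sec:shriek} states the cohomological results that we quote. In \S\ref{sec:app} we deduce \eqref{eq:main} and check that the isomorphism does not depend on any choices.

\section{Formal schemes of type (S)}\label{sec:S}

Throughout, formal schemes are adic with locally finitely generated ideals of definition, and their morphisms are adic. All schemes, formal schemes and adic spaces are quasi-compact and quasi-separated. A morphism of formal schemes is \emph{of finite type}, \emph{separated} or \emph{proper} if its reduction modulo an ideal of definition is. For an adic ring $C$ we write $C^{\circ\circ}$ for the ideal of topologically nilpotent elements, and $c\mapsto\bar c$ for the map $C\to\overline{C}:=C/C^{\circ\circ}$.

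\begin{defi}[{\cite[\S 1.9]{Hub96}}]\label{def:S}
A complete adic ring $B$ is \emph{of type (S)(a)} if it is noetherian. It is \emph{of type (S)(b)} if it has an ideal of definition $\varpi B$ such that the Tate ring $B[1/\varpi]$ is strongly noetherian. A formal scheme is \emph{of type (S)} if it is covered by formal spectra of rings of these two kinds, and \emph{of type (S)(b)} if the second kind suffices.
\end{defi}

Here $B[1/\varpi]$ has the image of $B$ as a ring of definition. Being strongly noetherian, or topologically of finite type, is a condition on completions. No condition is placed on $B/\varpi B$ or on the $\varpi$-torsion of $B$. A noetherian adic ring with a principal ideal of definition is of type (S)(b).

For $\fX$ of type (S), the scheme $\fX_s$ is glued from the schemes $\Spec\overline{B}$, and the analytic adic space $\fX_\eta$ is glued from the analytic loci of the spaces $\Spa(B,B)$. If $B$ is of type (S)(b), then
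\[
(\Spf B)_\eta=\Spa(B[1/\varpi],B^+),
\]
where $B^+$ is the integral closure of the image of $B$. The morphism \eqref{eq:lambda} is functorial: for every adic morphism $\mf f\colon\fX\to\fY$ of formal schemes of type (S), of finite type or not,
\begin{equation}\label{eq:funct}
\mf f_s\circ\lambda_{\fX}=\lambda_{\fY}\circ\mf f_\eta .
\end{equation}
For $\fU\subseteq\fX$ open we have $\lambda_{\fX}^{-1}(\fU_s)=\fU_\eta$. All of this is in \cite[\S 1.9, \S 3.5]{Hub96}.

\begin{rem}\label{rem:ft}
Suppose $\Spf C\to\Spf B$ is of finite type. Lifting generators modulo an ideal of definition and using completeness, we get an open surjection $B\langle T_1,\dots,T_n\rangle\to C$. So if $B$ is noetherian, then so is $C$. If $B$ is of type (S)(b), then $C[1/\varpi]$ is topologically of finite type over $B[1/\varpi]$, and $C$ is of type (S)(b).
\end{rem}

Every formal scheme satisfying our conventions has a global ideal of definition of finite type (cf.\ \cite[Chapter I, Corollary 3.7.12]{FK18}). Blowing it up has the following standard effect.

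\begin{lem}\label{lem:blowup}
Let $\fY$ be of type (S), and let $\pi\colon\fY'\to\fY$ be the formal blow-up of an ideal of definition $\cI$ of finite type. Then $\pi$ is proper, $\fY'$ is of type (S)(b), and $\pi_\eta$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume that $\fY=\Spf B$, with $B$ as in Definition \ref{def:S}, and that $\cI$ comes from $I=(a_1,\dots,a_r)$. Then $\fY'$ is the $I$-adic completion of $\Proj\bigoplus_n I^n$, so $\pi$ is proper. It is covered by the $\Spf B_i$, where $B_i$ is the $a_i$-adic completion of $B[I/a_i]\subseteq B[1/a_i]$. By Remark \ref{rem:ft}, $B_i$ is either noetherian or of type (S)(b). Since $a_iB_i$ is an ideal of definition, it is of type (S)(b) in both cases.

By the definition of rational localization, $(\Spf B_i)_\eta$ is the rational subset
\[
U_i=\{\,|a_l|\le|a_i|\neq0\text{ for all }l\,\}\subseteq\Spa(B,B).
\]
The overlap of the $i$-th and $l$-th charts corresponds to the locus $|a_l|=|a_i|$ in $U_i$, which is $U_i\cap U_l$. The $U_i$ cover the analytic locus, so $\pi_\eta$ is an isomorphism.
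\end{proof}

\section{Compactifications of formal schemes}\label{sec:comp}

We first fix the compactifications to be used on the special fibre.

\begin{defi}
Let $X\to S$ be a separated finite type morphism of schemes with $X$ reduced. A \emph{good compactification} of it is an $S$-morphism $\iota\colon X\to P$, where $P$ is reduced and proper over $S$ and $\iota$ is an affine open immersion with dense image.
\end{defi}

\begin{lem}\label{lem:nagata}
Good compactifications exist.
\end{lem}

\begin{proof}
By Nagata's theorem \cite[Theorem 4.1]{Con07}, $X$ is open in a proper $S$-scheme $P$, which we may take to be reduced. Since $X$ is quasi-compact, $P\smallsetminus X$ is the zero set of a quasi-coherent ideal of finite type. The blow-up of this ideal is still reduced and proper over $S$. In it $X$ is the complement of an effective Cartier divisor, so its inclusion is affine and has dense image.
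\end{proof}

\begin{sit}\label{sit:pinch}
Let $\mf f\colon\fX\to\fY$ be a separated finite type morphism with $\fY$ of type (S)(b). Let $\fX_s\xrightarrow{\iota}P\xrightarrow{q}\fY_s$ be a good compactification of $\mf f_s$.
\end{sit}

Since $P$ is reduced and $\fX_s$ is dense, $\cO_P$ is a subsheaf of $\iota_*\cO_{\fX_s}$.

\begin{defi}[cf.\ {\cite[Definition 3.1.1]{Kob23}}]\label{def:pinch}
In Situation \ref{sit:pinch}, the \emph{pinching} $\fX^P$ is the topological space $|P|$ equipped with the sheaf of topological rings
\[
\cO_{\fX^P}:=\iota_*\cO_{\fX}\times_{\iota_*\cO_{\fX_s}}\cO_P\ \subseteq\ \iota_*\cO_{\fX}.
\]
\end{defi}

Over the open subset $\fX_s$ this sheaf is $\cO_{\fX}$. To describe it elsewhere, call a \emph{chart} an affine open $V=\Spec E\subseteq P$ together with an open $\Spf B\subseteq\fY$ containing $q(V)$, where $B$ is of type (S)(b) with ideal of definition $\varpi B$. Charts cover $P$. The scheme $V\cap\fX_s$ is affine because $\iota$ is, and thickenings of affine schemes are affine \cite[Tag 06AD]{Stacks}. Hence the corresponding open formal subscheme of $\fX$ is of the form $\Spf C$. We have $E\subseteq\overline{C}$ and
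\begin{equation}\label{eq:D}
D:=\cO_{\fX^P}(V)=\{c\in C\mid \bar c\in E\}.
\end{equation}

\begin{lem}\label{lem:pinch}
For every chart, $D$ is a $\varpi$-adic $B$-algebra with $\overline{D}=E$, and
\[
D[1/\varpi]=C[1/\varpi]
\]
as topological rings. Moreover $(V,\cO_{\fX^P}|_V)=\Spf D$. Consequently $\fX^P$ is a formal scheme of type (S)(b), with special fibre $P$, which contains $\fX$ as an open formal subscheme.
\end{lem}

\begin{proof}
The map $B\to C$ lands in $D$ because $q$ extends $\mf f_s$. We have $\varpi C\subseteq C^{\circ\circ}\subseteq D\subseteq C$. Thus $D$ is open in $C$, hence closed, hence complete. The inclusions
\[
\varpi^{n+1}C\subseteq\varpi^nD\subseteq\varpi^nC
\]
show that its topology is $\varpi$-adic and that $D[1/\varpi]=C[1/\varpi]$ as topological rings. By Remark \ref{rem:ft} this Tate ring is strongly noetherian, so $D$ is of type (S)(b). Also $D^{\circ\circ}=C^{\circ\circ}$, so $\overline{D}=E$ and $|\Spf D|=|V|$.

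It remains to compare the structure sheaves on the standard open subset $V_d=\{\bar d\neq0\}$, for $d\in D$. For $n\geq1$ we have exact sequences of $D$-modules
\[
0\to D/\varpi^nC\to C/\varpi^nC\to\overline{C}/E\to0 .
\]
Invert $d$ and pass to the inverse limit over $n$. The ideals $\varpi^nC$ form a basis of neighbourhoods of $0$ in both $D$ and $C$, so we obtain an exact sequence
\[
0\to D\langle1/d\rangle\to C\langle1/d\rangle\to\overline{C}[1/\bar d]\big/E[1/\bar d],
\]
in which the first term has the subspace topology. By Definition \ref{def:pinch}, this says that $\cO_{\fX^P}(V_d)=D\langle1/d\rangle$, compatibly with restrictions.
\end{proof}

\begin{rem}\label{rem:funct}
The construction is functorial. Given two pinchings, a morphism $\mf u\colon\fX_1\to\fX_2$ and a morphism $v\colon P_1\to P_2$ extending $\mf u_s$, pullback along $\mf u$ preserves the subsheaves of Definition \ref{def:pinch}. So there is a unique morphism $\fX_1^{P_1}\to\fX_2^{P_2}$ which extends $\mf u$ and has special fibre $v$. In particular, since $\fY^{\fY_s}=\fY$, the morphism $\mf f$ extends to
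\[
\mf q\colon\fX^P\to\fY,\qquad\mf q_s=q.
\]
On a chart, $\mf q$ is given by $B\to D$.
\end{rem}

\begin{es}
Let $k$ be a nonarchimedean field, $\fY=\Spf k^\circ$, $\fX=\Spf k^\circ\langle T\rangle$ and $P=\mathbb P^1$. On the standard chart at infinity, $C=k^\circ\langle T^{\pm1}\rangle$ and
\[
D=\Big\{\sum_n a_nT^n\in C\ \Big|\ |a_n|<1\text{ for all }n>0\Big\}.
\]
This ring is not topologically of finite type over $k^\circ$, although $D[1/\varpi]=k\langle T^{\pm1}\rangle$ is so over $k$. The generic fibre of $\fX^P$ is the closed unit disc together with the rank two point at which $|T|$ is infinitesimally larger than $1$.
\end{es}

We recall what properness means on the generic fibre. A morphism $Z\to Y$ of analytic adic spaces is \emph{of $^+$weakly finite type} if it is locally given by maps $(M,M^+)\to(N,N^+)$ such that $N$ is topologically of finite type over $M$ and $N^+$ is the smallest ring of integral elements containing the image of $M^+$ and some finite set (cf.\ \cite[Definition 1.2.1]{Hub96}). By \cite[Lemma 1.3.10]{Hub96}, such a morphism is proper if and only if every solid commutative square
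\begin{equation}\label{eq:val}
\begin{tikzcd}
\Spa(K,K')\arrow[r,"x"]\arrow[d]&Z\arrow[d]\\
\Spa(K,K^+)\arrow[r,"y"']\arrow[ur,dashed,"z"]&Y
\end{tikzcd}
\end{equation}
has a unique lift $z$. Here $K$ is a complete nonarchimedean field and $K^+\subseteq K'\subseteq K^\circ$ are open valuation rings of $K$. (Quasi-compactness and quasi-separatedness are automatic under our conventions.)

\begin{prop}\label{prop:proper}
In Situation \ref{sit:pinch}, the morphism $\mf q_\eta\colon(\fX^P)_\eta\to\fY_\eta$ is proper.
\end{prop}

\begin{proof}
On a chart, $\mf q_\eta$ is given by $(B[1/\varpi],B^+)\to(D[1/\varpi],D^+)$. The ring $D[1/\varpi]=C[1/\varpi]$ is topologically of finite type over $B[1/\varpi]$ by Remark \ref{rem:ft}. Since $q$ is of finite type, there are $d_1,\dots,d_m\in D$ whose reductions generate $E$ over $\overline{B}$, so that
\[
D=B[d_1,\dots,d_m]+D^{\circ\circ}.
\]
Every ring of integral elements contains the topologically nilpotent elements. Hence $D^+$ is the smallest one containing the images of $B^+$ and of the $d_i$, and $\mf q_\eta$ is of $^+$weakly finite type.

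Before checking the valuative criterion we describe points. Let $\fZ$ be of type (S)(b) and let $z\colon\Spa(K,K^+)\to\fZ_\eta$ be a morphism. Every point of the source generalizes the closed point. So $z$ factors through $(\Spf N)_\eta$ for some open $\Spf N\subseteq\fZ$ of type (S)(b), and it amounts to a continuous map $N[1/\varpi]\to K$ carrying $N$ into $K^+$. Dividing by topologically nilpotent elements gives the \emph{reduction}
\[
\bar z\colon\Spec(K^+/K^{\circ\circ})\to\fZ_s .
\]
It is functorial in $K^+$ and in $\fZ$. For $\fU\subseteq\fZ$ open, $z$ factors through $\fU_\eta$ if and only if $\bar z$ factors through $\fU_s$.

Now take a square \eqref{eq:val} for $\mf q_\eta$. The rings $\kappa^+:=K^+/K^{\circ\circ}$ and $\kappa':=K'/K^{\circ\circ}$ are valuation rings of the field $\kappa:=K^\circ/K^{\circ\circ}$. Since $q$ is proper, there is a unique morphism $w\colon\Spec\kappa^+\to P$ over $\bar y$ which agrees with $\bar x$ on $\Spec\kappa$. Since $q$ is separated, $w$ agrees with $\bar x$ on $\Spec\kappa'$. Choose a chart $V$ containing the image of the closed point under $w$. Then $w$ and $\bar x$ factor through $V$. Thus $x$ is given by a continuous map
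\[
\varphi\colon D[1/\varpi]\to K,\qquad\varphi(D)\subseteq K',
\]
and the induced map $E\to\kappa'$ lands in $\kappa^+$, because $w$ extends $\bar x$. As $K^+$ is the preimage of $\kappa^+$ in $K^\circ$, we get $\varphi(D)\subseteq K^+$. Hence $\varphi$ defines an extension $z\colon\Spa(K,K^+)\to(\Spf D)_\eta$ of $x$.

The morphism $y$ factors through $(\Spf B)_\eta$, because $\bar y=q\circ w$. Both $y$ and $\mf q_\eta\circ z$ are then given by the composite of $\varphi$ with $B[1/\varpi]\to D[1/\varpi]$, so they agree and $z$ is a lift. Any other lift has reduction $w$, by the uniqueness of $w$. It therefore factors through $(\Spf D)_\eta$, where it is given by the same map $\varphi$.
\end{proof}

\begin{thm}\label{thm:comp}
Let $\mf f\colon\fX\to\fY$ be a separated finite type morphism of formal schemes of type (S). There is a commutative square of formal schemes of type (S)
\[
\begin{tikzcd}
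\fX'\arrow[r,hook,"\mf j"]\arrow[d,"\mf p"']&\fZ\arrow[d,"\mf g"]\\
\fX\arrow[r,"\mf f"]&\fY
\end{tikzcd}
\]
such that
\begin{enumerate}
\item $\mf p_s$ is proper and $\mf p_\eta$ is an isomorphism,
\item $\mf j$ is a quasi-compact open immersion,
\item $\mf g_s$ and $\mf g_\eta$ are proper.
\end{enumerate}
\end{thm}

\begin{proof}
Choose an ideal of definition $\cI$ of finite type on $\fY$. Let $\pi\colon\fY'\to\fY$ and $\mf p\colon\fX'\to\fX$ be the blow-ups of $\cI$ and $\cI\cO_{\fX}$. Lemma \ref{lem:blowup} gives (1) and shows that $\fY'$ is of type (S)(b). The Rees algebra of $\cI\cO_{\fX}$ is a quotient of the pullback of that of $\cI$. Hence there is a morphism $\fX'\to\fX\times_{\fY}\fY'$ which is a closed immersion modulo $\cI$, and $\fX'\to\fY'$ is separated and of finite type.

Choose a good compactification $P$ of $\fX'_s\to\fY'_s$, and put $\fZ:=(\fX')^P$ and $\mf g:=\pi\circ\mf q$. Lemma \ref{lem:pinch} shows that $\fZ$ is of type (S) and gives (2). The morphism $\mf g_s=\pi_s\circ q$ is proper, and $\mf g_\eta=\pi_\eta\circ\mf q_\eta$ is proper by Proposition \ref{prop:proper}.
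\end{proof}

\section{Cohomology with compact support}\label{sec:shriek}

From now on $A$ is a torsion ring, and all functors act on bounded below derived categories of \'etale sheaves of $A$-modules.

The functor $Rf_!$ is defined for separated finite type morphisms of schemes (cf.\ \cite[Expos\'e XVII, \S 5.1]{SGA4}, together with Nagata's theorem). It is also defined for separated morphisms of $^+$weakly finite type between analytic adic spaces, which are taut under our conventions (cf.\ \cite[Lemma 5.1.3, Theorem 5.4.3]{Hub96}). In both settings it is $Rf_*$ when $f$ is proper and extension by zero when $f$ is an open immersion. There are associative isomorphisms
\begin{equation}\label{eq:trans}
R(g\circ f)_!\simeq Rg_!\circ Rf_!,
\end{equation}
compatible with restriction to open subsets of the target.

\begin{defi}\label{def:exchange}
Let $h\colon T'\to T$ be a morphism of topoi and $j\colon U\to T$ an open subtopos. Write $j'\colon U'\to T'$ for its preimage and $h_U\colon U'\to U$ for the restriction of $h$. Then $j^*\circ Rh_*\circ j'_!=Rh_{U*}$. Since $j_!$ is left adjoint to $j^*$, there is a unique morphism
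\[
\epsilon_h\colon j_!\circ Rh_{U*}\to Rh_*\circ j'_!
\]
which restricts to the identity over $U$. We call it the \emph{exchange morphism}.
\end{defi}

\begin{rem}\label{rem:exchange}
Uniqueness has two consequences. First, $\epsilon_{h\circ h'}=Rh_*(\epsilon_{h'})\circ\epsilon_h$. Second, if $h$ is a proper morphism of schemes or of analytic adic spaces, then $\epsilon_h$ is the isomorphism obtained from \eqref{eq:trans} and the equality $j\circ h_U=h\circ j'$.
\end{rem}

Apart from \eqref{eq:funct}, the only result on nearby cycles that we quote is the following.

\begin{thm}[Huber, {\cite[Corollary 3.5.11(ii)]{Hub96}}]\label{thm:huber}
Let $\fZ$ be a formal scheme of type (S) and $\mf j\colon\fU\to\fZ$ a quasi-compact open immersion. Then
\[
\mf j_{s!}\circ R\lambda_{\fU*}\simeq R\lambda_{\fZ*}\circ\mf j_{\eta!}.
\]
\end{thm}

In other words, the right hand side vanishes outside $\fU_s$, so the exchange morphism $\epsilon_{\lambda_{\fZ}}$ is an isomorphism.

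\section{Application to nearby cycles}\label{sec:app}

We can now prove \cite[Theorem 7.1]{GW21}.

\begin{thm}\label{thm:main}
Let $A$ be a torsion ring. Let $\fX$ and $\fY$ be formal schemes of type (S), with $\fY$ quasi-compact and quasi-separated, and let $\mf f\colon\fX\to\fY$ be separated and of finite type. The functors $R\mf f_{s!}\circ R\lambda_{\fX*}$ and $R\lambda_{\fY*}\circ R\mf f_{\eta!}$ from $D^+(\fX_\eta,A)$ to $D^+(\fY_s,A)$ are canonically isomorphic.
\end{thm}

The square of Theorem \ref{thm:comp} computes the lower shriek on both fibres at once, so the two functors can be compared on $\fZ$.

\begin{proof}
The hypotheses imply that $\fX$ is quasi-compact and quasi-separated. Take the square of Theorem \ref{thm:comp} and identify $\fX'_\eta$ with $\fX_\eta$ by means of $\mf p_\eta$. Then
\begin{align*}
R\mf f_{s!}\circ R\lambda_{\fX*}
&\overset{(i)}{\simeq}R\mf f_{s!}\circ R\mf p_{s*}\circ R\lambda_{\fX'*}\\
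&\overset{(ii)}{\simeq}R\mf g_{s*}\circ\mf j_{s!}\circ R\lambda_{\fX'*}\\
&\overset{(iii)}{\simeq}R\mf g_{s*}\circ R\lambda_{\fZ*}\circ\mf j_{\eta!}\\
&\overset{(iv)}{\simeq}R\lambda_{\fY*}\circ R\mf g_{\eta*}\circ\mf j_{\eta!}\\
&\overset{(v)}{\simeq}R\lambda_{\fY*}\circ R\mf f_{\eta!}.
\end{align*}
Here (i) and (iv) are \eqref{eq:funct} for $\mf p$ and $\mf g$. Step (ii) is \eqref{eq:trans} for $\mf f_s\circ\mf p_s=\mf g_s\circ\mf j_s$, where $\mf p_s$ and $\mf g_s$ are proper. Step (iii) is induced by $\epsilon_{\lambda_{\fZ}}$, which is an isomorphism by Theorem \ref{thm:huber}. Step (v) is \eqref{eq:trans} for $\mf f_\eta=\mf g_\eta\circ\mf j_\eta$, where $\mf g_\eta$ is proper. The next lemma shows that the composite is canonical.
\end{proof}

\begin{lem}\label{lem:canonical}
The isomorphism just constructed does not depend on the pair $(\cI,P)$ chosen in the proof of Theorem \ref{thm:comp}.
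\end{lem}

\begin{proof}
Let $(\cI_1,P_1)$ and $(\cI_2,P_2)$ be two choices. For the $i$-th choice we write $\fX_i$, $\fY_i$, $\fZ_i$, $\mf j_i$, $\mf g_i$ in place of $\fX'$, $\fY'$, $\fZ$, $\mf j$, $\mf g$. We dominate both by a third (cf.\ \cite[Lemma 3.2.3]{Kob23}). Put $\cI_3:=\cI_1\cI_2$, so that $\fX_3\to\fY_3$ maps to $\fX_i\to\fY_i$ for $i=1,2$. Let $P_3$ be a good compactification of the separated finite type morphism
\[
\fX_{3,s}\to\fY_{3,s}\times_{\fY_s}P_1\times_{\fY_s}P_2 .
\]
It is also a good compactification of $\fX_{3,s}\to\fY_{3,s}$. By symmetry it suffices to compare the first choice with the third.

By Remark \ref{rem:funct}, the proper morphism $\mf u\colon\fX_3\to\fX_1$ extends to a $\fY$-morphism $\mf v\colon\fZ_3\to\fZ_1$. Both $\mf v_s$ and $\mf v_\eta$ are proper, being morphisms between proper spaces over $\fY_s$ and $\fY_\eta$ respectively. The open immersion $\fX_{3,s}\to\mf v_s^{-1}(\fX_{1,s})$ has dense image, and it is closed because $\mf u_s$ is proper. Hence $\mf v^{-1}(\fX_1)=\fX_3$.

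Now compute the exchange morphism of $\mf v_s\circ\lambda_{\fZ_3}=\lambda_{\fZ_1}\circ\mf v_\eta$, for the open subset $\fX_{1,s}$, in the two ways given by Remark \ref{rem:exchange}. Identifying $\fX_{1,\eta}$ and $\fX_{3,\eta}$ with $\fX_\eta$, we get a commutative square
\[
\begin{tikzcd}[column sep=huge]
\mf j_{1,s!}\,R\lambda_{\fX_1*}
\arrow[r,"\epsilon_{\lambda_{\fZ_1}}"]
\arrow[d,"\epsilon_{\mf v_s}"']
&R\lambda_{\fZ_1*}\,\mf j_{1,\eta!}
\arrow[d,"R\lambda_{\fZ_1*}(\epsilon_{\mf v_\eta})"]\\
R\mf v_{s*}\,\mf j_{3,s!}\,R\lambda_{\fX_3*}
\arrow[r,"R\mf v_{s*}(\epsilon_{\lambda_{\fZ_3}})"]
&R\mf v_{s*}\,R\lambda_{\fZ_3*}\,\mf j_{3,\eta!}.
\end{tikzcd}
\]
Apply $R\mf g_{1,s*}$. The rows become step (iii) for the first and the third choice. By Remark \ref{rem:exchange} the columns are instances of \eqref{eq:trans}. By the associativity of \eqref{eq:trans}, the left column is compatible with the identifications (i)--(ii), and the right column with the identifications (iv)--(v). The two isomorphisms therefore agree.
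\end{proof}

\begin{rem}
Theorem \ref{thm:huber} is applied to $\fZ$, which is usually not noetherian even if $\fX$ and $\fY$ are. It is therefore essential that Huber allows all formal schemes of type (S)(b). The blow-up serves only to bring $\fZ$ into that class: if $\fY$ is already of type (S)(b), one can take $\fX'=\fX$ and $\fZ=\fX^P$ in Theorem \ref{thm:comp}. Our argument does not recover the results of \cite[\S\S 2--6]{GW21} on general specialization morphisms, but it shows that Theorem \ref{thm:main} does not depend on them.
\end{rem}

\end{document}
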